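\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ht}{\widetilde{H}^s(\Omega)}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Inverse fractional conductivity problem with disjoint data]{Nonuniqueness and uniqueness in the inverse fractional conductivity problem with data on disjoint sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no bounded, uniformly positive conductivity is determined by the exterior Dirichlet-to-Neumann map of the fractional conductivity equation on two disjoint open sets $W_1,W_2$. This holds for all $n\geq1$, $0<s<1$ and all domains bounded in one direction, and the sets may touch the boundary. If the exterior is connected or $n=1$, we find all counterexamples: $\gamma$ and $h^2\gamma$ have equal data if and only if $h$ solves the equation of $\gamma$ in the domain, $h=c$ in $W_1$ and $h=1/c$ in $W_2$ for a constant $c$. On bounded $C^{1,1}$ domains this leads to a necessary and sufficient condition for counterexamples of regularity $H^{s,n/s}$, which answers a question of Railo and Zimmermann. It also leads to a uniqueness theorem for disjoint data. If a measurement set contains the exterior part of a ball centered on the boundary, then the data determine conductivities that are $C^\infty$ near the center. No finite order of smoothness suffices for this.
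\end{abstract}

\maketitle

\section{Introduction}

The classical Calder\'on problem asks whether voltage and current measurements on the boundary of a body $\Omega$ determine the coefficient $\gamma$ of the equation $\Div(\gamma\nabla u)=0$. In its fractional counterpart the conductivity is defined on all of $\R^n$. A voltage is applied in one open subset $W_1$ of the exterior, and the current is observed in another one, $W_2$. This article is about the case where these two sets are disjoint.

Throughout, $n\geq1$, $0<s<1$, and $\Omega\subset\R^n$ is a nonempty open set which is \emph{bounded in one direction}, that is, it lies between two parallel hyperplanes. The sets $W_1,W_2$ are nonempty open subsets of $\Omega_e:=\R^n\setminus\overline\Omega$, and $W:=W_1\cup W_2$. A \emph{conductivity} is a function $\gamma\in L^\infty(\R^n)$ with positive essential infimum. Its background deviation is $m_\gamma:=\gamma^{1/2}-1$. Let $k(x):=C_{n,s}|x|^{-n-2s}$ be the kernel of the fractional Laplacian and put
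\[
B_\gamma(u,v):=\frac12\int_{\R^{2n}}\gamma^{1/2}(x)\gamma^{1/2}(y)k(x-y)(u(x)-u(y))(v(x)-v(y))\,dxdy .
\]
For $f\in H^s(\R^n)$, the solution of the fractional conductivity equation with exterior value $f$ is the unique $u_f\in f+\Ht$ such that $B_\gamma(u_f,\phi)=0$ for all $\phi\in\Ht$. The exterior Dirichlet-to-Neumann (DN) map is given by $\langle\Lambda_\gamma f,g\rangle:=B_\gamma(u_f,g)$. We say that $\gamma_1$ and $\gamma_2$ have \emph{equal data} if
\[
\Lambda_{\gamma_1}f|_{W_2}=\Lambda_{\gamma_2}f|_{W_2}\quad\text{for all }f\in C_c^\infty(W_1).
\]

If $\Omega$ is bounded and $W_1\cap W_2\neq\emptyset$, then equal data imply $\gamma_1=\gamma_2$ by a recent theorem of Uhlmann and Zimmermann \cite{UZ}, who list the disjoint case as open. For disjoint sets, Railo and Zimmermann constructed counterexamples in \cite{RZcounter} and extended them as follows.

\begin{theorem}[{\cite[Theorem 1.6]{RZlow}}]\label{thm: known}
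Let $s<n/2$, $W_1\cap W_2=\emptyset$ and $\dist(W,\Omega)>0$. Then there are two different smooth conductivities with equal data whose background deviations belong to $H^{s,n/s}(\R^n)\cap H^s(\R^n)$.
\end{theorem}

The construction in \cite{RZcounter} takes $\gamma_1\equiv1$ and needs a gap between $W$ and $\Omega$. The case without a gap was left open there. Nonuniqueness was expected in \cite{CRZ} to persist, and \cite[Question 1.11]{RZlow} asks whether counterexamples, of any regularity, exist for all disjoint sets with $\dist(W,\Omega)=0$. We show that the answer depends on the regularity. Among bounded conductivities, uniqueness fails for every pair of disjoint sets and at every conductivity.

\begin{theorem}\label{thm: counterexample}
Let $W_1\cap W_2=\emptyset$ and let $\gamma_1$ be any conductivity. Then there are conductivities $\gamma_2\neq\gamma_1$, arbitrarily close to $\gamma_1$ in $L^\infty(\R^n)$, such that $\gamma_1$ and $\gamma_2$ have equal data. Moreover:
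\begin{enumerate}[(i)]
\item\label{item: support} If $E\subset\R^n\setminus(\Omega\cup W)$ has positive measure, one can take $\gamma_2=\gamma_1$ outside $\Omega\cup E$.
\item\label{item: smooth} If $\dist(W,\Omega)>0$ and $\gamma_1$ is smooth with bounded derivatives, one can take $\gamma_2$ smooth, with $\gamma_2=\gamma_1$ in $W$ and $\gamma_2-\gamma_1\in H^r(\R^n)$ for all $r$.
\end{enumerate}
\end{theorem}

The next theorem describes all pairs with equal data. We call a function $h\in L^\infty(\R^n)\cap H^s_{loc}(\Omega)$ \emph{$\gamma$-harmonic} if $B_\gamma(h,\phi)=0$ for all $\phi\in C_c^\infty(\Omega)$. We call $W_1$ and $W_2$ \emph{linked} if $n=1$ or if some connected component of $\Omega_e$ meets both of them. In particular, any two sets are linked when $\Omega_e$ is connected.

\begin{theorem}\label{thm: invariance}
Let $\gamma_1,\gamma_2$ be conductivities and $h:=(\gamma_2/\gamma_1)^{1/2}$. Consider the condition
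\begin{equation}\label{eq: gauge}
\begin{gathered}
h\text{ is $\gamma_1$-harmonic, and for some constant }c>0\\
h=c\ \text{ a.e. in }W_1,\qquad h=1/c\ \text{ a.e. in }W_2 .
\end{gathered}
\end{equation}
\begin{enumerate}[(i)]
\item\label{item: sufficient} If $W_1\cap W_2=\emptyset$, then \eqref{eq: gauge} implies that the data are equal.
\item\label{item: necessary} Suppose that $W_1,W_2$ are linked, or that $h$ is a.e. constant on some ball in $W$. Then equal data imply \eqref{eq: gauge}.
\item\label{item: overlap} If $W_1\cap W_2\neq\emptyset$, then equal data imply $\gamma_1=\gamma_2$.
\end{enumerate}
\end{theorem}

For bounded $\Omega$, part \ref{item: overlap} is the theorem of \cite{UZ}. We include it because, with Theorem \ref{thm: counterexample}, it gives a complete alternative on every domain bounded in one direction: \emph{a conductivity is determined by its data among all conductivities if and only if $W_1\cap W_2\neq\emptyset$.}

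We next turn to the regularity class of \cite{RZlow}. Let $\cX:=H^{s,n/s}(\R^n)\cap L^\infty(\R^n)$.

\begin{theorem}\label{thm: Sobolev}
Let $s<n/2$, let $\Omega$ be a bounded $C^{1,1}$ domain, and let $W_1,W_2$ be disjoint and linked. The following are equivalent:
\begin{enumerate}[(a)]
\item\label{item: a} There are conductivities $\gamma_1\neq\gamma_2$ with $m_{\gamma_1},m_{\gamma_2}\in\cX$ and equal data.
\item\label{item: b} Some nonzero $g\in\cX$ with compact support in $\Omega_e$ vanishes a.e. in $W$.
\end{enumerate}
In particular, such counterexamples exist if $W$ is not dense in $\Omega_e$, and they do not exist if $\Omega_e\setminus W$ has measure zero.
\end{theorem}

The model case proposed in \cite[Figure 1]{RZlow} is a disc whose exterior is cut into $W_1$ and $W_2$ by a line. There uniqueness fails in $L^\infty$ and holds in $H^{s,n/s}$. For smooth conductivities, even very small disjoint sets can give uniqueness.

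\begin{theorem}\label{thm: uniqueness}
Let $W_1,W_2$ be linked. Suppose that $x_0\in\partial\Omega\cap\overline W$ and that $\Omega\cup W$ is dense in a neighborhood of $x_0$. If two conductivities are $C^\infty$ near $x_0$ and have equal data, then they agree a.e. in $\R^n$.
\end{theorem}

For example, if $\Omega$ is a ball, one may take $W_1=B(x_0,r)\setminus\overline\Omega$ with $x_0\in\partial\Omega$, and any $W_2$. Thus Theorem \ref{thm: known} is false without the gap. The smoothness in Theorem \ref{thm: uniqueness} cannot be lowered to any finite order.

\begin{theorem}\label{thm: finite order}
Let $\Omega$ be a ball and let $W_1,W_2$ be disjoint, with $W$ not dense in $\Omega_e$. For every integer $\ell\geq0$ there is a conductivity $\gamma_2\not\equiv1$ with $m_{\gamma_2}\in C_c^\ell(\R^n)$ and $\gamma_2=1$ in $W$ such that $\gamma_1\equiv1$ and $\gamma_2$ have equal data.
\end{theorem}

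\begin{remark}
For $\ell\geq2$ and $s<n/2$, the background deviations in Theorem \ref{thm: finite order} belong to the class $H^{2s,\frac n{2s}}(\R^n)\cap H^s(\R^n)$ used in \cite{RZcounter}.
\end{remark}

\begin{remark}
None of the constructions of counterexamples needs linked sets. We do not know whether equal data always imply \eqref{eq: gauge} when $n\geq2$ and $W_1,W_2$ lie in different components of $\Omega_e$. We also do not decide when $C^\infty$ counterexamples exist if $\dist(W,\Omega)=0$ but there is no point $x_0$ as in Theorem \ref{thm: uniqueness}.
\end{remark}

Section \ref{sec: preliminaries} contains the preliminaries. Theorem \ref{thm: invariance} is proved in Section \ref{sec: invariance}. The counterexamples are constructed in Section \ref{sec: counterexamples}, and the uniqueness statements for disjoint data are proved in Section \ref{sec: uniqueness}.

\subsection{On the earlier literature}

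\subsubsection{Uniqueness in fractional Calder\'on problems}
Ghosh, Salo and Uhlmann \cite{GSU} recovered the potential of a fractional Schr\"odinger equation from data on arbitrary exterior open sets. Covi \cite{Covi} reduced the conductivity problem to this one by a Liouville transformation when $\gamma=1$ in $\Omega_e$. For overlapping sets and conductivities unknown in all of $\R^n$, uniqueness was proved in \cite{CRZ,RZlow} under Sobolev regularity assumptions and in \cite{UZ} without them. Our operator $T_\gamma$ in Section \ref{sec: invariance} is a way of organizing the comparison of the weighted solutions $\gamma^{1/2}u_f$ made in \cite{RZlow,UZ}. Exterior point sources, which also enter our proof, were used by Harrach and Lin \cite{HL}. See \cite{Lin} for a related use of the off-diagonal DN kernel.

\subsubsection{Nonuniqueness and gauge invariance}
Equal data on disjoint sets were characterized in \cite[Theorem 2.8]{RZunbounded} and \cite[Theorem 1.1]{CRZ}. These results assume $m_{\gamma_j}\in H^{2s,\frac n{2s}}$, $m_{\gamma_1}-m_{\gamma_2}\in H^s$, and that the conductivities agree in $W$. Their condition is the case $c=1$ of \eqref{eq: gauge} in Schr\"odinger form. Theorem \ref{thm: invariance} removes the regularity assumptions and, for linked sets, all prior knowledge in $W$. A similar conformal gauge for the local problem with disjoint data was found by Daud\'e, Kamran and Nicoleau \cite{DKN}. The algebraic identity behind our gauge is the well-known ground state representation, or Doob transform; see for instance \cite{FS}.

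\subsubsection{Unique continuation from the boundary}
The proof of Theorem \ref{thm: uniqueness} uses the frequency function method of Garofalo and Lin \cite{GL}. It was applied to fractional equations by Fall and Felli \cite{FF}, and at boundary points of $C^{1,1}$ domains by De Luca, Felli and Vita \cite{DFV}. In our situation the solution is smooth across $\partial\Omega$, which allows a short argument with no regularity of the boundary.

\section{Preliminaries}\label{sec: preliminaries}

We write $a=\gamma^{1/2}$ and $a_j=\gamma_j^{1/2}$, and abbreviate $B_{\gamma_j}$ to $B_j$, and similarly for other objects. Functions are real valued unless stated otherwise, and elements of $L^2(\Omega)$ are extended by zero.

\subsection{Function spaces}
We denote by $H^{r,p}(\R^n)=\langle D\rangle^{-r}L^p(\R^n)$ the Bessel potential spaces, with $H^r=H^{r,2}$. The space $\Ht$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. If $u\in H^s(\R^n)$ vanishes outside a slab $\Sigma$, then
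\begin{equation}\label{eq: Poincare}
B_\gamma(u,u)\geq c\int_\Sigma u(x)^2\int_{\R^n\setminus\Sigma}k(x-y)\,dydx\geq c'\|u\|_{L^2}^2 .
\end{equation}
Hence $B_\gamma$ is an inner product on $\Ht$ equivalent to the usual one. For functions whose supports have positive distance,
\begin{equation}\label{eq: disjoint supports}
B_\gamma(u,v)=-\int_{\R^n}au\,\big(k*(av)\big)\,dx .
\end{equation}

Let $\cK$ be the space of bounded functions in $H^s(\R^n)$ with compact support in $\Omega$. By mollification, $C_c^\infty(\Omega)\subset\cK\subset\Ht$. Let $\cM:=L^\infty(\R^n)\cap H^s_{loc}(\Omega)$, the space of bounded $h$ such that $\chi h\in\cK$ for all $\chi\in C_c^\infty(\Omega)$. The Gagliardo form of the $H^s$ norm shows that $\cM\cdot\cK\subset\cK$, and that $1/h\in\cM$ if $h\in\cM$ has positive infimum.

Let $h\in\cM$ and $\phi\in\cK$, and let $\chi\in C_c^\infty(\Omega)$ equal one near $\supp\phi$. Then the integral $B_\gamma(h,\phi)$ converges absolutely, and
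\begin{equation}\label{eq: splitting}
B_\gamma(h,\phi)=B_\gamma(\chi h,\phi)-\int_{\R^n}(1-\chi)ah\,\big(k*(a\phi)\big)\,dx .
\end{equation}
Mollifying $\phi$ in \eqref{eq: splitting}, we see that a $\gamma$-harmonic $h$ satisfies $B_\gamma(h,\phi)=0$ for all $\phi\in\cK$.

Write $\delta u=u(x)-u(y)$. Expanding the products gives
\[
\delta(hu)\,\delta(hv)-\delta h\,\delta(huv)=h(x)h(y)\,\delta u\,\delta v .
\]
Therefore, for $h\in\cM$ and $u,v\in\cK$,
\begin{equation}\label{eq: ground state}
B_\gamma(hu,hv)-B_\gamma(h,huv)=\frac12\int_{\R^{2n}}(ah)(x)(ah)(y)k(x-y)\,\delta u\,\delta v\,dxdy .
\end{equation}

\subsection{Bounded solutions}
For $F\in L^2(\Omega)$, let $G_\gamma F\in\Ht$ be defined by $B_\gamma(G_\gamma F,\phi)=\int F\phi\,dx$ for all $\phi\in\Ht$.

\begin{lemma}\label{lem: bounded solutions}
Let $\gamma$ be a conductivity.
\begin{enumerate}[(i)]
\item If $F\geq0$, then $G_\gamma F\geq0$.
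\item For every measurable $g\colon\R^n\to[0,1]$ there is a $\gamma$-harmonic $h$ such that $0\leq h\leq1$ and $h=g$ a.e. in $\R^n\setminus\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\R^n)$ with $0\leq f\leq1$, and let $u\in f+\Ht$. Choose $v_m\in C_c^\infty(\Omega)$ with $f+v_m\to u$ in $H^s$. The functions $(f+v_m)^-$ and $(f+v_m-1)^+$ belong to $\cK$, are bounded in $H^s$, and converge in $L^2$. Hence $u^-,(u-1)^+\in\Ht$. Comparing integrands gives
\[
B_\gamma(u,u^-)\leq-B_\gamma(u^-,u^-),\qquad B_\gamma(u,(u-1)^+)\geq B_\gamma((u-1)^+,(u-1)^+).
\]
Taking $f=0$ and $u=G_\gamma F$ proves (i). Taking $u=u_f$ proves $0\leq u_f\leq1$.

For (ii), choose $g_m\in C_c^\infty(\R^n)$ with $0\leq g_m\leq1$ and $g_m\to g$ a.e. The functions $h_m:=u_{g_m}$ are $\gamma$-harmonic, take values in $[0,1]$, and equal $g_m$ a.e. outside $\Omega$. A subsequence converges weakly$^*$ in $L^\infty(\R^n)$ to some $h$ with $0\leq h\leq1$ and $h=g$ a.e. outside $\Omega$. For $\chi\in C_c^\infty(\Omega)$, identity \eqref{eq: ground state} gives $B_\gamma(\chi h_m,\chi h_m)\leq B_\gamma(\chi,\chi)$. Thus $\chi h_m\rightharpoonup\chi h$ in $H^s$ along the subsequence. So $h\in\cM$, and passing to the limit in \eqref{eq: splitting} shows that $h$ is $\gamma$-harmonic.
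\end{proof}

\subsection{Unique continuation}
We need the unique continuation property of the fractional Laplacian for measures. It goes back to M.~Riesz \cite{Riesz}; see also \cite{GSU,UZ}. We recall a short proof.

\begin{lemma}\label{lem: UCP}
Let $\mu$ be a signed Radon measure with $\int(1+|z|)^{-n-2s}\,d|\mu|<\infty$, and let $O$ be a nonempty open set. If $|\mu|(O)=0$ and $k*\mu=0$ in $O$, then $\mu=0$.
\end{lemma}

\begin{proof}
Since $\Delta|x|^{-\lambda}=\lambda(\lambda+2-n)|x|^{-\lambda-2}$, applying powers of $\Delta$ gives
\[
\int|x-z|^{-n-2s}P(|x-z|^{-2})\,d\mu(z)=0
\]
for all $x\in O$ and all polynomials $P$. For fixed $x\in O$, the function $|x-z|^{-2}$ is bounded on $\supp\mu$. By the Weierstrass theorem we may therefore replace $P(\tau)$ by $\tau^{-n/2-s}e^{-1/\tau}$. Thus $e^{-|\cdot|^2}*\mu$ vanishes in $O$, and by analyticity in $\R^n$. Taking Fourier transforms gives $\mu=0$.
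\end{proof}

\section{Invariance of data}\label{sec: invariance}

The Liouville transformation is not available for bounded conductivities. We work instead with the bounded symmetric operator
\[
T_\gamma\colon L^2(\Omega)\to L^2(\Omega),\qquad T_\gamma F:=a\,G_\gamma(aF).
\]
For smooth $\gamma$ it is the Green operator of the associated Schr\"odinger equation.

\begin{lemma}\label{lem: Green}
Let $\gamma_1,\gamma_2$ be conductivities. Then $T_1=T_2$ if and only if $h=a_2/a_1$ is $\gamma_1$-harmonic.
\end{lemma}

\begin{proof}
We show that both conditions are equivalent to the following one:
\begin{equation}\label{eq: unitary}
u\mapsto hu\ \text{ is unitary from }(\Ht,B_2)\text{ onto }(\Ht,B_1).
\end{equation}
Note that if multiplication by $h$ is an isometry between dense subspaces, then \eqref{eq: unitary} holds. Indeed, its unitary extension is still multiplication by $h$, by continuity in $L^2$.

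Let $h$ be $\gamma_1$-harmonic. Multiplication by $h$ is a bijection of $\cK$, and \eqref{eq: ground state} gives $B_1(hu,hv)=B_2(u,v)$ on $\cK$. So \eqref{eq: unitary} holds. Conversely, \eqref{eq: unitary} implies $h\in\cM$, and then \eqref{eq: ground state} gives $B_1(h,huv)=0$ for $u,v\in\cK$. Given $\phi\in C_c^\infty(\Omega)$, take $u=\phi/h$ and $v\in C_c^\infty(\Omega)$ equal to one on $\supp\phi$. This gives $B_1(h,\phi)=0$.

For $F\in L^2(\Omega)$, put $u_j:=G_j(a_jF)$. The equality $T_1F=T_2F$ means $u_1=hu_2$. If \eqref{eq: unitary} holds, then
\[
B_1(hu_2,h\phi)=B_2(u_2,\phi)=\int a_1F\,h\phi\,dx\quad\text{for all }\phi\in\Ht,
\]
so $hu_2=u_1$. Conversely, if $T_1=T_2$, then $u_1=hu_2$ and
\[
B_1(u_1,u_1)=\int F\,T_1F\,dx=\int F\,T_2F\,dx=B_2(u_2,u_2).
\]
As $F$ varies, $u_j$ runs through a dense subspace of $\Ht$, since only zero is $B_j$-orthogonal to all of them. Hence \eqref{eq: unitary} holds.
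\end{proof}

Next we express the DN map through $T_\gamma$. Let $f,g\in C_c^\infty(\Omega_e)$. By \eqref{eq: disjoint supports} we have $u_f=f+G_\gamma(a\,k*(af))$, where the convolution is restricted to $\Omega$. Using \eqref{eq: disjoint supports} once more,
\begin{equation}\label{eq: DN formula}
\langle\Lambda_\gamma f,g\rangle=B_\gamma(f,g)-\int_\Omega T_\gamma\big(k*(af)\big)\,k*(ag)\,dz .
\end{equation}
For $x,y\in\Omega_e$ define
\[
k_x:=k(x-\cdot)|_\Omega\in L^2(\Omega),\qquad S_\gamma(x,y):=\int_\Omega k_x\,T_\gamma k_y\,dz,
\]
and for $x\neq y$ let $K_\gamma(x,y):=k(x-y)+S_\gamma(x,y)$. Near each point of $\Omega_e$, the function $k(x-z)$ extends holomorphically in $x$, with a bound $C(1+|z|)^{-n-2s}$ for $z\in\Omega$. So $x\mapsto k_x$ is real analytic with values in $L^2(\Omega)$. It follows that $S_\gamma$ is symmetric and real analytic on all of $\Omega_e\times\Omega_e$, including the diagonal. By Lemma \ref{lem: bounded solutions}(i), $K_\gamma>0$.

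If $f$ and $g$ have disjoint supports, then \eqref{eq: DN formula} becomes
\begin{equation}\label{eq: kernel}
\langle\Lambda_\gamma f,g\rangle=-\int_{\R^{2n}}a(x)a(y)K_\gamma(x,y)f(x)g(y)\,dxdy .
\end{equation}
The main task is to separate the unknown factor $a(x)a(y)$ from $K_\gamma$. We do so by continuing $K_\gamma$ to the diagonal, where its singularity does not depend on $\gamma$.

\begin{proof}[Proof of Theorem \ref{thm: invariance}]
\ref{item: sufficient} By Lemma \ref{lem: Green}, condition \eqref{eq: gauge} gives $K_1=K_2$. It also gives $a_1(x)a_1(y)=a_2(x)a_2(y)$ a.e. in $W_1\times W_2$. The claim follows from \eqref{eq: kernel}.

\ref{item: necessary} By \eqref{eq: kernel}, equal data imply
\begin{equation}\label{eq: equal kernels}
K_1(x,y)=h(x)h(y)K_2(x,y)\quad\text{for a.e. }(x,y)\in W_1\times W_2 .
\end{equation}
This relation is symmetric in $W_1$ and $W_2$. In Steps 1 and 2 we show that, for linked sets, $h$ is a.e. constant on some ball in $W$. Choose balls $O_j\Subset W_j$ with disjoint closures. If $n\geq2$, choose them in the same component $U$ of $\Omega_e$. Put
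\[
\Phi:=\frac{\nabla_xK_1}{K_1}-\frac{\nabla_xK_2}{K_2}=\nabla_x\log\frac{K_1}{K_2}.
\]
Taking logarithms in \eqref{eq: equal kernels} and differentiating in the sense of distributions, we get $\nabla_y\Phi=0$ in $O_1\times O_2$. By \eqref{eq: equal kernels} again, it is enough to prove $\Phi=0$ in $O_1\times O_2$, for then $h$ is a.e. constant in $O_1$.

\emph{Step 1: $n\geq2$.} The set $\{(x,y)\in U\times U\,;\,x\neq y\}$ is connected, and $\Phi$ is real analytic on it. Hence $\nabla_y\Phi=0$ there. So for each $x\in U$, the function $\Phi(x,\cdot)$ is constant on the connected set $U\setminus\{x\}$. On the other hand,
\[
\frac{K_1}{K_2}=\frac{C_{n,s}+|x-y|^{n+2s}S_1}{C_{n,s}+|x-y|^{n+2s}S_2},
\]
so $\Phi(x,y)=O(|x-y|^{n+2s-1})\to0$ as $y\to x$. Thus $\Phi=0$.

\emph{Step 2: $n=1$.} Here we reach the diagonal through the upper half-plane. By symmetry, assume that $O_1$ lies to the left of $O_2$, and let $p=1+2s$. For $x\in O_j$ and $z\in\Omega$, the value $k(x-z)$ is $C_{1,s}(x-z)^{-p}$ if $z$ lies to the left of $O_j$, and $C_{1,s}(z-x)^{-p}$ otherwise. With principal branches, these formulas extend $x\mapsto k_x$ holomorphically to $\Sigma_j:=(\C\setminus\R)\cup O_j$, with values in $L^2(\Omega;\C)$. Hence $S_1,S_2$ extend holomorphically to $\Sigma_1\times\Sigma_2$.

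Let $\mathcal D$ be the union of the convex set
\[
\{(x,y)\in\C^2\,;\,\operatorname{Im}x>0,\ \operatorname{Im}y>0,\ \operatorname{Re}x<\operatorname{Re}y\}
\]
and the convex set $(O_1+i\R)\times(O_2+i\R)$. It is open and connected, and $K_j=C_{1,s}(y-x)^{-p}+S_j$ is holomorphic on it. Thus $\Phi$ is meromorphic in $\mathcal D$, and $\partial_y\Phi=0$ by the identity theorem. Near the point $(i,i)$, the functions $K_j$ have no zeros in $\mathcal D$, and $\Phi=O(|y-x|^{2s})$ as in Step 1. Letting $y\to x$ along a segment in $\operatorname{Re}y>\operatorname{Re}x$, we find that $\Phi=0$ in an open subset of $\mathcal D$. So $\Phi=0$ in $\mathcal D$, and in particular in $O_1\times O_2$.

\emph{Step 3.} Under either hypothesis of \ref{item: necessary} we may now assume, by symmetry, that $h=c$ a.e. on a ball $O\subset W_1$. Shrink $O$ so that $O':=W_2\setminus\overline O$ is nonempty. For a.e. $y\in O'$, relation \eqref{eq: equal kernels} says that $k*\mu_y=0$ in $O$, where
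\[
\mu_y:=(1-ch(y))\,\delta_y+\big(T_1k_y-ch(y)T_2k_y\big)\,dz
\]
and $\delta_y$ is the Dirac mass. Since $|\mu_y|(O)=0$, Lemma \ref{lem: UCP} gives $\mu_y=0$. The atom gives $ch(y)=1$, and then $T_1k_y=T_2k_y$. By continuity the last identity holds for all $y\in O'$.

If $F\in L^2(\Omega)$ is orthogonal to all these $k_y$, then $k*F=0$ in $O'$, and $F=0$ by Lemma \ref{lem: UCP}. Therefore $T_1=T_2$, and $h$ is $\gamma_1$-harmonic by Lemma \ref{lem: Green}. Finally $K_1=K_2>0$, so $h(x)h(y)=1$ a.e. in $W_1\times W_2$. This proves \eqref{eq: gauge}.

\ref{item: overlap} Overlapping sets are linked. So \eqref{eq: gauge} holds, necessarily with $c=1$, and $T_1=T_2$. Let $f\in C_c^\infty(W_1\cap W_2)$. Since $a_1=a_2$ in $W$, formula \eqref{eq: DN formula} gives
\[
0=B_2(f,f)-B_1(f,f)=\int f^2a_1\,k*(a_2-a_1)\,dx .
\]
Hence the function $k*(a_2-a_1)$, which is continuous in $W$, vanishes in $W_1\cap W_2$. Lemma \ref{lem: UCP} gives $a_1=a_2$.
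\end{proof}

\section{Construction of counterexamples}\label{sec: counterexamples}

In this section $W_1\cap W_2=\emptyset$. Suppose that $u\neq0$ is $\gamma_1$-harmonic and vanishes in $W$. By Theorem \ref{thm: invariance}\ref{item: sufficient},
\begin{equation}\label{eq: perturbation}
\gamma_2:=(1+\epsilon u)^2\gamma_1,\qquad 0<\epsilon<\|u\|_{L^\infty}^{-1},
\end{equation}
is then a conductivity different from $\gamma_1$ with the same data. Most of the work lies in finding $u$ with the required regularity. When $W$ fills the exterior, we use a constant $c\neq1$ instead.

\begin{proof}[Proof of Theorem \ref{thm: counterexample}]
Let $c>1$. Let $g$ equal $c$ in $W_1$, $1/c$ in $W_2$, and $1$ elsewhere. Constants are $\gamma_1$-harmonic, so Lemma \ref{lem: bounded solutions}(ii), after an affine change of values, gives a $\gamma_1$-harmonic $h$ with $1/c\leq h\leq c$ and $h=g$ outside $\Omega$. By Theorem \ref{thm: invariance}\ref{item: sufficient}, $\gamma_1$ and $\gamma_2:=h^2\gamma_1$ have equal data. They differ in $W_1$, and $\gamma_2\to\gamma_1$ in $L^\infty$ as $c\to1$.

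For \ref{item: support}, apply Lemma \ref{lem: bounded solutions}(ii) to the indicator function of $E$ and use \eqref{eq: perturbation}.

For \ref{item: smooth}, we solve an elliptic equation on all of $\R^n$, so that no boundary singularities appear. Let $d(x):=\dist(x,\Omega)$ and $4r_0:=\dist(W,\Omega)$. Choose a smooth function $\vartheta$ with bounded derivatives such that $\vartheta=0$ where $d\leq r_0$ and $\vartheta=\pi/2$ where $d\geq2r_0$. Put $\chi:=\cos\vartheta$ and $\psi:=\sin\vartheta$. Fix a nonzero $\eta\in C_c^\infty(\{2r_0<d<3r_0\})$. The form
\[
\mathcal A(v,\phi):=B_1(\chi v,\chi\phi)+\langle\psi v,\psi\phi\rangle_{H^s}
\]
is bounded on $H^s(\R^n)$. It is coercive by \eqref{eq: Poincare}, because $\chi v$ vanishes outside a slab and $v=\chi(\chi v)+\psi(\psi v)$. Let $v\in H^s(\R^n)$ solve
\[
\mathcal A(v,\phi)=-B_1(\eta,\chi\phi)\quad\text{for all }\phi\in H^s(\R^n),
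\]
and set $u:=\eta+\chi v$. Then $u\neq0$ and $u=0$ in $W$. For $\phi\in C_c^\infty(\Omega)$ we have $\chi\phi=\phi$ and $\psi\phi=0$, so $B_1(u,\phi)=0$.

It remains to prove regularity. The operator of the form $B_1$ is
\[
Lw=a_1(-\Delta)^s(a_1w)-a_1\big((-\Delta)^sa_1\big)w .
\]
The function $(-\Delta)^sa_1$ is bounded together with all its derivatives, and $\langle\xi\rangle^{2s}-|\xi|^{2s}$ is bounded. Hence
\[
\big(\chi a_1\langle D\rangle^{2s}a_1\chi+\psi\langle D\rangle^{2s}\psi\big)v=-\chi L\eta+Rv,
\]
where $R$ is bounded on every $H^r(\R^n)$, and $\chi L\eta$ belongs to every $H^r(\R^n)$. The operator on the left has a symbol in the uniform class $S^{2s}_{1,0}$, with uniformly elliptic principal part $(\chi^2\gamma_1+\psi^2)\langle\xi\rangle^{2s}$. So $v\in H^r$ implies $v\in H^{r+2s}$. Thus $u\in H^r(\R^n)$ for all $r$. In particular $u$ is smooth and bounded, and \eqref{eq: perturbation} has the stated properties.
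\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Sobolev}, \ref{item: b}$\Rightarrow$\ref{item: a}]
Let $\gamma_1\equiv1$ and $p:=n/s>2$. Compactly supported elements of $H^{s,p}(\R^n)$ belong to $H^s(\R^n)$, so we can form $u:=u_g=g+v$. Here $v\in\Ht$ solves $(-\Delta)^sv=k*g$ in $\Omega$, and the right-hand side is bounded. By \cite[Proposition 1.1]{RS}, on a bounded Lipschitz domain with the exterior ball condition, the solution with bounded right-hand side and zero exterior value belongs to $C^s(\R^n)$. Hence $v\in C^s(\R^n)$. The function $u$ is therefore bounded, nonzero and $\gamma_1$-harmonic, and it vanishes in $W$. In view of \eqref{eq: perturbation}, it suffices to show $v\in H^{s,p}(\R^n)$.

Let $d(x):=\dist(x,\partial\Omega)$. As $g$ is bounded and supported away from $\overline\Omega$, we have $|u(y)-u(x)|\leq C|x-y|^s$ for $x\in\Omega$ and a.e. $y\in\R^n$. The standard interior gradient estimate for $s$-harmonic functions, applied to $u-u(x)$ in $B(x,d(x))$, gives
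\[
|\nabla v(x)|\leq Cd(x)^{2s-1}\int_{\R^n}\frac{|u(y)-u(x)|}{(d(x)+|x-y|)^{n+2s}}\,dy\leq Cd(x)^{s-1},\qquad x\in\Omega .
\]
Fix $0<\theta<\min(1-s,1/p)$ and let $|y|\leq1$. The set $\{d\leq2|y|\}$ has measure at most $C|y|$, and on it $|v(x+y)-v(x)|\leq C|y|^s$. If $d(x)>2|y|$, this difference vanishes for $x\notin\Omega$, while for $x\in\Omega$ it is at most $C|y|d(x)^{s-1}\leq C|y|^{s+\theta}d(x)^{-\theta}$. Since $d^{-\theta p}\in L^1(\Omega)$, we obtain
\[
\|v(\cdot+y)-v\|_{L^p(\R^n)}\leq C|y|^{s+\theta}.
\]
Thus $v$ belongs to the Besov space $B^{s+\theta}_{p,\infty}(\R^n)\subset H^{s,p}(\R^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: finite order}]
We may assume that $\Omega$ is the unit ball. Take a ball $O\Subset\Omega_e\setminus\overline W$ and let $\rho(y):=|y|^2-1$. By the Poisson formula for the ball \cite{Riesz,Bucur}, for every $f\in C_c^\infty(O)$ the function
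\[
u(x):=f(x)+(1-|x|^2)_+^s\,P(x),\qquad P(x):=c_{n,s}\int_O\frac{f(y)}{\rho(y)^s|x-y|^n}\,dy,
\]
satisfies $(-\Delta)^su=0$ in $\Omega$. Here $c_{n,s}>0$, the second term of $u$ is understood as zero outside $\Omega$, and $P$ is smooth near $\overline\Omega$. We shall find $f\neq0$ such that all derivatives of $P$ of order at most $\ell$ vanish on $\partial\Omega$. Then $u\in C_c^\ell(\R^n)$, and \eqref{eq: perturbation} proves the theorem.

Fix $\omega\in\partial\Omega$, and put $Q(y):=|y-\omega|^2$ and $F_j:=\rho^{2j+1}Q^{-n/2-j}$. The function $F_0$ is a multiple of the classical Poisson kernel, so it is harmonic in $O$. From $y\cdot\nabla\rho=2|y|^2$ and $y\cdot\nabla Q=\rho+Q$ we get
\begin{equation}\label{eq: recursion}
b_jF_{j+1}=\big((4j+2)|y|^2-b_j\rho-\rho\,y\cdot\nabla\big)F_j,\qquad b_j:=n/2+j .
\end{equation}
If $\Delta^mF=0$, then $\Delta^m\partial_iF=0$ and $\Delta^{m+1}(y_iF)=0$. So by \eqref{eq: recursion}, the product of $F_j$ and a polynomial is annihilated by a power of $\Delta$ that depends only on $j$ and on the degree of the polynomial.

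For $|\beta|\leq\ell$, the function $\rho(y)^{2\ell+1}\partial_x^\beta|x-y|^{-n}\big|_{x=\omega}$ is a sum of such products, with $j\leq\ell$ and degrees at most $5\ell$. Hence it is annihilated by $\Delta_y^M$ for some $M$ independent of $\omega$ and $\beta$. Take $0\neq\varphi\in C_c^\infty(O)$ and $f:=\rho^{s+2\ell+1}\Delta^M\varphi$. Then $f\neq0$, and integration by parts gives $\partial^\beta P(\omega)=0$ for all $\omega\in\partial\Omega$ and $|\beta|\leq\ell$.
\end{proof}

\section{Uniqueness from disjoint data}\label{sec: uniqueness}

By Theorem \ref{thm: invariance}\ref{item: necessary}, the two remaining statements amount to showing that a sufficiently regular $h$ satisfying \eqref{eq: gauge} is identically one.

\begin{proof}[Proof of Theorem \ref{thm: Sobolev}, \ref{item: a}$\Rightarrow$\ref{item: b}]
Suppose that \ref{item: b} fails, and let $\gamma_1,\gamma_2$ have equal data and $m_{\gamma_j}\in\cX$. Then \eqref{eq: gauge} holds. The space $\cX$ is an algebra containing $C_c^\infty(\R^n)$ \cite{RuSi}. So for every $\chi\in C_c^\infty(\Omega_e)$, the function
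\[
g:=\chi\,(a_2-ca_1)(ca_2-a_1)
\]
belongs to $\cX$. It vanishes in $W$, hence $g=0$. Thus $h\in\{c,1/c\}$ a.e. in $\Omega_e$. But $h-1=(m_{\gamma_2}-m_{\gamma_1})/a_1\in L^{n/s}(\R^n)$ and $\Omega_e$ has infinite measure. Therefore $c=1$, and $h-1$ is supported in $\overline\Omega$.

Since $a_1,a_2\in H^s_{loc}(\R^n)\cap L^\infty(\R^n)$ have positive infimum, we get $h-1\in H^s(\R^n)$. On a Lipschitz domain, every $H^s$ function supported in $\overline\Omega$ belongs to $\Ht$ \cite[Theorem 3.29]{McL}. We may therefore test the equation with $h-1$, which gives $B_1(h-1,h-1)=0$. So $h=1$, and \ref{item: a} fails.
\end{proof}

For the last proof we recall the Caffarelli--Silvestre extension \cite{CS}. For $u\in L^\infty(\R^n)$ and $t>0$, let $\mathcal Eu(\cdot,t)$ be the convolution of $u$ with the multiple of $t^{2s}(|x|^2+t^2)^{-n/2-s}$ that has integral one. Then $\mathcal Eu$ is real analytic and solves $\Div(t^{1-2s}\nabla\mathcal Eu)=0$ in $\{t>0\}$, and $\mathcal Eu(\cdot,t)\to u$ in $L^1_{loc}$ as $t\to0$. If $u$ is smooth in an open set $O$, then so is $(-\Delta)^su$. Moreover, for a constant $\kappa>0$ and all multi-indices $\beta$,
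\begin{equation}\label{eq: traces}
\partial_x^\beta\mathcal Eu\to\partial^\beta u,\qquad t^{1-2s}\partial_t\partial_x^\beta\mathcal Eu\to-\kappa\,\partial^\beta(-\Delta)^su\qquad\text{as }t\to0,
\end{equation}
locally uniformly in $O$. To see this, split $u$ into a $C_c^\infty$ function, for which \eqref{eq: traces} is standard, and a function vanishing near the point considered, for which one differentiates under the integral.

\begin{proof}[Proof of Theorem \ref{thm: uniqueness}]
Assume $x_0=0$. Let $O=B(0,2r_0)$ be a ball in which $\gamma_1,\gamma_2$ are smooth and $\Omega\cup W$ is dense. By Theorem \ref{thm: invariance}\ref{item: necessary}, $h$ satisfies \eqref{eq: gauge}. Since $h$ is continuous in $O$ and $0\in\overline W$, we can decrease $r_0$ so that $h=c_0:=h(0)$ in $W\cap O$. Put $w:=a_2-c_0a_1$. It suffices to prove $w=0$ in $\R^n$, for then $c=c_0=1/c$ and $h\equiv1$.

The function
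\[
J(x):=\big(a_1(-\Delta)^sw-w(-\Delta)^sa_1\big)(x)=\text{p.v.}\int a_1(x)a_1(y)k(x-y)(h(x)-h(y))\,dy
\]
is smooth in $O$, and $B_1(h,\phi)=\int J\phi\,dx$ for $\phi\in C_c^\infty(O)$. Hence $J=0$ in $\Omega\cap O$. Also $h-c_0$ and $\nabla h$ vanish in $W\cap O$. By density and continuity,
\begin{equation}\label{eq: complementarity}
(h-c_0)J=0\quad\text{and}\quad J\,\nabla h=0\quad\text{in }O .
\end{equation}

Let $U:=\mathcal Ew$ and $A:=\mathcal Ea_1$. The function $A$ is bounded above and below by positive constants. We write $X=(x,t)$, $B_r^+=\{|X|<r,\ t>0\}$ and $S_r^+=\{|X|=r,\ t>0\}$, and we consider $0<r\leq r_0$.

\emph{Step 1: $U$ vanishes to infinite order at the origin.} The function $w$ vanishes to infinite order at $0$ because $0\in\overline W$, and so does $J$ because $0\in\overline\Omega$. By the definition of $J$, the same is true of $(-\Delta)^sw$. Put $U_j:=\Delta_x^jU$. Integrating $\partial_t(t^{1-2s}\partial_tU_j)=-t^{1-2s}U_{j+1}$ twice and using \eqref{eq: traces}, we get
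\[
U_j(x,t)=\Delta^jw(x)-\frac{\kappa t^{2s}}{2s}\Delta^j(-\Delta)^sw(x)-\int_0^t\tau^{2s-1}\int_0^\tau\lambda^{1-2s}U_{j+1}(x,\lambda)\,d\lambda d\tau .
\]
So $M_j(r):=\sup_{B_r^+}|U_j|$ satisfies $M_j(r)\leq C_{j,m}r^m+Cr^2M_{j+1}(r)$ for every $m$. Each $M_j$ is bounded, and iteration gives $M_0(r)=O(r^m)$ for every $m$.

\emph{Step 2: integral identities.} Let $V:=U/A$ and $\sigma:=t^{1-2s}A^2$. Then $\sigma\nabla V=t^{1-2s}(A\nabla U-U\nabla A)$, so $\Div(\sigma\nabla V)=0$. By \eqref{eq: traces}, the functions $V$, $\nabla_xV$ and $\sigma\partial_tV$ are continuous on $\overline{B_{r_0}^+}$. Their values at $t=0$ are $h-c_0$, $\nabla h$ and $-\kappa J$. Also $|X\cdot\nabla A|\leq C(|x|+t^{2s})$, whence
\begin{equation}\label{eq: weight}
X\cdot\nabla\sigma=\big(1-2s+O(|X|^\nu)\big)\sigma,\qquad\nu:=\min(1,2s).
\end{equation}
Since $\sigma|\nabla V|^2\leq C(t^{1-2s}+t^{2s-1})$, the integrals
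\[
H(r):=\int_{S_r^+}\sigma V^2,\qquad D(r):=\int_{B_r^+}\sigma|\nabla V|^2,\qquad I(r):=\int_{S_r^+}\sigma(\partial_rV)^2
\]
are finite, and $H,D$ are $C^1$ by dominated convergence.

Apply the divergence theorem in $B_r^+\cap\{t>\epsilon\}$ to the fields
\[
\sigma V\nabla V\qquad\text{and}\qquad\sigma|\nabla V|^2X-2\sigma(X\cdot\nabla V)\nabla V .
\]
Their divergences are $\sigma|\nabla V|^2$ and $((n-1)\sigma+X\cdot\nabla\sigma)|\nabla V|^2$. We have $t\sigma|\nabla V|^2\to0$ uniformly as $t\to0$. So the $t$-components of the two fields converge uniformly to $-\kappa(h-c_0)J$ and $2\kappa(x\cdot\nabla h)J$. Both limits vanish by \eqref{eq: complementarity}. Letting $\epsilon\to0$ and using \eqref{eq: weight}, we obtain
\begin{equation}\label{eq: D}
D=\int_{S_r^+}\sigma V\partial_rV,\qquad rD'=\big(n-2s+O(r^\nu)\big)D+2rI .
\end{equation}
Differentiating $H$ in polar coordinates then gives
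\begin{equation}\label{eq: H}
rH'=\big(n+1-2s+O(r^\nu)\big)H+2rD .
\end{equation}

\emph{Step 3: the frequency.} Suppose that $H>0$ on $(0,r_0]$, and let $N:=rD/H$. By \eqref{eq: D} and the Cauchy--Schwarz inequality, $D^2\leq HI$. Hence \eqref{eq: D} and \eqref{eq: H} give
\[
N'=O(r^{\nu-1})N+2r\,\frac{HI-D^2}{H^2}\geq-Cr^{\nu-1}N .
\]
So $e^{Cr^\nu/\nu}N$ is nondecreasing, and $N$ is bounded on $(0,r_0]$. By \eqref{eq: H}, $rH'\leq MH$ for some $M$, and therefore $H(r)\geq H(r_0)(r/r_0)^M$. This contradicts Step 1.

Thus $H(r)=0$ for some $r$. Then $V=0$ on $S_r^+$, and $D(r)=0$ by \eqref{eq: D}. It follows that $U=0$ in $B_r^+$, and by analyticity in the whole upper half-space. Letting $t\to0$ gives $w=0$.
\end{proof}

\begin{thebibliography}{DKN19}

\bibitem[Buc16]{Bucur} C.~Bucur, Some observations on the Green function for the ball in the fractional Laplace framework, \emph{Commun. Pure Appl. Anal.} 15 (2016), 657--699.

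\bibitem[CS07]{CS} L.~Caffarelli and L.~Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem[Cov20]{Covi} G.~Covi, Inverse problems for a fractional conductivity equation, \emph{Nonlinear Anal.} 193 (2020), 111418.

\bibitem[CRZ22]{CRZ} G.~Covi, J.~Railo and P.~Zimmermann, The global inverse fractional conductivity problem, arXiv:2204.04325.

\bibitem[DKN19]{DKN} T.~Daud\'e, N.~Kamran and F.~Nicoleau, On the hidden mechanism behind non-uniqueness for the anisotropic Calder\'on problem with data on disjoint sets, \emph{Ann. Henri Poincar\'e} 20 (2019), 859--887.

\bibitem[DFV21]{DFV} A.~De Luca, V.~Felli and S.~Vita, Strong unique continuation and local asymptotics at the boundary for fractional elliptic equations, arXiv:2103.04665.

\bibitem[FF14]{FF} M.~M. Fall and V.~Felli, Unique continuation property and local asymptotics of solutions to fractional elliptic equations, \emph{Comm. Partial Differential Equations} 39 (2014), 354--397.

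\bibitem[FS08]{FS} R.~L. Frank and R.~Seiringer, Non-linear ground state representations and sharp Hardy inequalities, \emph{J. Funct. Anal.} 255 (2008), 3407--3430.

\bibitem[GL86]{GL} N.~Garofalo and F.-H. Lin, Monotonicity properties of variational integrals, $A_p$ weights and unique continuation, \emph{Indiana Univ. Math. J.} 35 (1986), 245--268.

\bibitem[GSU20]{GSU} T.~Ghosh, M.~Salo and G.~Uhlmann, The Calder\'on problem for the fractional Schr\"odinger equation, \emph{Anal. PDE} 13 (2020), 455--475.

\bibitem[HL26]{HL} B.~Harrach and Y.-H. Lin, The Calder\'on problem for the fractional Schr\"odinger equation at a single point, arXiv:2610.36253.

\bibitem[Lin26]{Lin} Y.-H. Lin, Recovering stable kernels from exterior measurements, arXiv:2606.06427.

\bibitem[McL00]{McL} W.~McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.

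\bibitem[RZ22a]{RZcounter} J.~Railo and P.~Zimmermann, Counterexamples to uniqueness in the inverse fractional conductivity problem with partial data, arXiv:2203.02442.

\bibitem[RZ22b]{RZunbounded} J.~Railo and P.~Zimmermann, Fractional Calder\'on problems and Poincar\'e inequalities on unbounded domains, arXiv:2203.02425.

\bibitem[RZ22c]{RZlow} J.~Railo and P.~Zimmermann, Low regularity theory for the inverse fractional conductivity problem, arXiv:2208.11465.

\bibitem[Rie38]{Riesz} M.~Riesz, Int\'egrales de Riemann--Liouville et potentiels, \emph{Acta Sci. Math. (Szeged)} 9 (1938), 1--42.

\bibitem[ROS14]{RS} X.~Ros-Oton and J.~Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, \emph{J. Math. Pures Appl.} 101 (2014), 275--302.

\bibitem[RS96]{RuSi} T.~Runst and W.~Sickel, \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}, de Gruyter, 1996.

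\bibitem[UZ26]{UZ} G.~Uhlmann and P.~Zimmermann, Fractional Calder\'on problem with $L^\infty$-conductivities, arXiv:2610.17524.

\end{thebibliography}

\end{document}
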